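# Steady States of Arbitrarily Deep Hierarchical Networks Coupled to an External Chaotic System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hierarchical networks of Rössler oscillators with amplitude-dependent frequency, coupled through one variable to a single Lorenz system at the top. Simulations have shown that such networks settle to steady states when they have two or three levels. We prove that exponentially stable steady states exist for *every* depth $k\ge2$ and all level sizes, above a coupling threshold that is *independent of the network*. The decay rate and the radius of a guaranteed basin of attraction are also independent of the network. Oscillators within a level share one state, and the steady states are labelled by the signs of the levels. A deep network has at least $(3/2)^k$ of them. The coupling needed to stabilize almost all $2^k$ sign patterns is of order $(\ln k)^2$, and this order is sharp. The results concern strong coupling and local attraction.

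## 1. Introduction

Coupled oscillators serve as models of chemical reactors, laser arrays and neuronal tissue. Besides synchronizing their units, interactions can stop the oscillations altogether [1, 2]. This is useful when a steady output is wanted. A basic question is whether the coupling needed to hold a network at rest must grow with its size.

Chaurasia and Sinha found numerically that one dissimilar chaotic system can bring an ensemble of Rössler oscillators to rest [3]. They then observed the same effect in hierarchies with two and three levels [4]. A later study of chains, rings and stars reported a critical coupling that is linear in the sum of the path lengths from the dissimilar node [5]. For a chain of length $k$ driven from one end, this sum is $k(k+1)/2$, which suggests that deep hierarchies are increasingly hard to stabilize.

The closest rigorous result known to us is due to Josić and Wayne [6]. They gave a computer-assisted proof that one spatially periodic state of identical Lorenz systems is stable, at a fixed coupling, on every ring whose length is a multiple of four. Their Bloch-wave method uses periodicity.

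In this work we treat the network of [4], with its equations unchanged, at arbitrary depth and for mostly aperiodic patterns. The mechanism is damping by frequency mismatch, which is classical for non-identical oscillators [7, 8] and has been observed in frozen domains of identical bistable ones [9]. Here the steady state creates its own mismatch. We show that the resulting damping suffices along an arbitrarily long hierarchy.

Level $0$ consists of the external system,

$$
\begin{aligned}
\dot x_0&=\sigma(y_0-x_0)+\varepsilon(\langle x\rangle_1-x_0),\\
\dot y_0&=x_0(r-z_0)-y_0,\\
\dot z_0&=x_0y_0-\beta z_0 .
\end{aligned}\tag{1}
$$

Here $\langle x\rangle_l$ is the mean of $x$ over level $l$. Each level $l=1,\dots,k$ contains $N_l\ge1$ oscillators. An oscillator $i$ at level $l$ has a parent $\pi(i)$ at level $l-1$ and obeys

$$
\begin{aligned}
\dot x_i&=-\Omega_iy_i-z_i+\varepsilon(x_{\pi(i)}-x_i)+\varepsilon(\langle x\rangle_{l+1}-x_i),\\
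\dot y_i&=\Omega_ix_i+ay_i,\\
\dot z_i&=b+z_i(x_i-c),
\end{aligned}\tag{2}
$$

where $\Omega_i=\omega+\delta(x_i^2+y_i^2)$. The mean-field term is absent at level $k$. The level sizes and the assignment of parents are arbitrary.

We allow any positive values of the eight node parameters. Those of [4] are $\sigma=10$, $\beta=8/3$, $r=25$, $\omega=0.41$, $\delta=0.0026$, $a=0.15$, $b=0.4$ and $c=8.4$.

A steady state is *level-synchronous* if all oscillators of level $l$ have the same state $(x_l,y_l,z_l)$. Its *word* is $s\in\{+,-\}^k$, where $s_l=-$ exactly when $x_l<0$. We write $U$ for the state of the whole network.

**Theorem.** *There are positive constants $\varepsilon_0,\gamma,\kappa_1,\kappa_2,k_0$, and for each $\varepsilon\ge\varepsilon_0$ positive constants $\rho_\varepsilon,M_\varepsilon$, all independent of the network, with the following properties. Call a word* realized *if it is the word of a level-synchronous steady state $U^*$ such that*

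$$
\|U(t)-U^*\|_\infty\le M_\varepsilon e^{-\gamma t}\|U(0)-U^*\|_\infty\qquad(t\ge0)\tag{3}
$$

*whenever $\|U(0)-U^*\|_\infty\le\rho_\varepsilon$. Let $P$ be the fraction of the $2^k$ words that are realized. Then, for every $\varepsilon\ge\varepsilon_0$ and every hierarchy of depth $k\ge2$:*

*(a) At least one word is realized. If $k\le1+\sigma/a$, all $2^k-2$ non-constant words are realized.*

*(b) If $k\ge k_0$, at least $(3/2)^k$ words are realized, and*

$$P\ge\exp\!\big(-k\,e^{-\kappa_1\min(k,\sqrt\varepsilon)}\big).$$

*(c) If $k\ge\kappa_2\sqrt\varepsilon$, then $P\le\exp\!\big(-k\,e^{-\kappa_2\sqrt\varepsilon}\big)$.*

For the parameters of [4], the second statement of (a) covers $2\le k\le67$. Parts (b) and (c) give the following sharp order. As $k\to\infty$,

$$
P\to1\ \text{ if }\ \sqrt\varepsilon\ge\frac{2\ln k}{\kappa_1},
\qquad
P\to0\ \text{ if }\ \sqrt{\varepsilon_0}\le\sqrt\varepsilon\le\frac{\ln k}{2\kappa_2}.
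$$

We do not compute $\varepsilon_0$, and the value produced by the proof is far above the couplings simulated in [4]. The theorem also does not assert convergence from every initial state. It therefore does not contradict the onset thresholds of [5], but it shows that attracting steady states exist without any growth of the coupling with depth.

Below, $C,C_0,C_1,\dots$ and the constants in $O(\cdot)$ depend only on the node parameters. Constants $C_\varepsilon$ may also depend on $\varepsilon$. The coupling is always assumed to exceed a sufficiently large constant.

## 2. Emergent Controlled Dynamics

### 2.1 Fixed points labelled by signs

At rest, a Rössler oscillator has $y=-\Omega x/a$ and $z=b/(c-x)$. Hence $\Omega=\omega+\delta x^2(1+\Omega^2/a^2)$. For small $x\ne0$ we choose the larger root,

$$
\Omega=\frac{a(a+p)}{2\delta x^2},\qquad p=\sqrt{a^2-4\delta x^2(\omega+\delta x^2)} .
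$$

Put $A=a^3/\delta^2$ and

$$
G(x)=\frac{\Omega^2x}{a}-\frac b{c-x},\qquad W(x)=(\Omega+2\delta y^2)(\Omega+2\delta x^2).
$$

Then $G$ is the uncoupled value of $\dot x$, and $W$ will act as a squared frequency. The functions $x^3G$ and $x^4W$ are analytic at $0$, and

$$
x^3G=A+O(x^2),\qquad x^4W=3aA+O(x^2),\qquad p=a+O(x^2).\tag{4}
$$

At rest, the Lorenz system has $y_0=rx_0/(1+x_0^2/\beta)$ and $z_0=x_0y_0/\beta$. Its remaining equation is $\varepsilon(x_0-x_1)=H(x_0)$, where $H(x_0)=\sigma(y_0-x_0)$ satisfies $H(0)=0$ and $|H'|\le\sigma(r+1)$. For $\varepsilon\ge2\sigma(r+1)$ this gives $x_0=\psi(x_1)$, with $\psi(0)=0$ and $0<\psi'\le2$. Set $G_1=G+H\circ\psi$, and $G_l=G$ for $l\ge2$.

Now rescale:

$$
h=(A/\varepsilon)^{1/4},\qquad x_l=hv_l,\qquad g_l(v)=\frac{G_l(hv)}{\varepsilon h},\qquad w(v)=\frac{W(hv)}{\varepsilon}.
$$

Let $D_l=v_{l+1}-v_l$ for $1\le l<k$, and $D_0=D_k=0$. The steady-state equations become

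$$
D_{l-1}-D_l=g_l(v_l),\qquad 1\le l\le k.\tag{5}
$$

By (4) there is a constant $x_*\in(0,c/2)$ such that, for $0<|v|\le x_*/h$, we have $a/2\le p\le a$ and

$$
\tfrac12\le v^3g_l\le2,\qquad 1\le-v^4g_l'\le6,\qquad a\le v^4w\le6a,\qquad |v^5w'|\le C.\tag{6}
$$

On each of the two half-lines $|v|>x_*/h$ we redefine $g_l$ and $w$ as multiples of $v^{-3}$ and $v^{-4}$, keeping them continuous. Then (6) holds for all $v\neq0$, with one-sided derivatives at the two junctions. We write $w_l=w(v_l)$. A *run* of a word is a maximal interval of equal letters.

**Lemma 1.** *For each non-constant word, (5) has exactly one solution with those signs. It has the following properties.*

1. *$|D_l|\le3$ and $|v_l|\ge2/5$. In particular, $w_l\le C$.*
2. *$|v_l|\le6\sqrt n$, where $n$ is the length of the longest run.*
3. *If two non-constant words agree on an interval $I$, their solutions satisfy $\sum_{l\in I}|w_l-\tilde w_l|\le C_2$.*
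4. *If the word is constant on an interval $Q$, then $\sum_{l\in Q}w_l\le180a$. If both neighbours of $l$ have the sign opposite to $s_l$, then $w_l\ge a$.*

*Proof.* Let $\Phi_l(v)=\int_v^{\pm\infty}g_l$, with the sign of the upper limit equal to that of $v$. Equation (5) is the critical point equation of $\frac12\sum D_l^2+\sum\Phi_l(v_l)$. This function is strictly convex on the prescribed orthant. It diverges at the boundary, since $\Phi_l\ge1/(4v^2)$. It also diverges at infinity, since a sign change gives $\max|v_l|\le\sum|D_l|$. So it has exactly one critical point.

The bounds (6) are invariant under changing all signs and under reversing the order of the levels. We use these symmetries freely.

(1) Let $D_l=J=\max_j|D_j|$. By (5), $v_l<0<v_{l+1}$, and we may assume $v_{l+1}\ge J/2$. Let $j\ge1$ be the first index with $D_{l+j}<J/2$, which exists because $D_k=0$. Then $v_{l+i}\ge iJ/2$ for $1\le i\le j$, so

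$$
J/2<D_l-D_{l+j}\le\sum_{i\ge1}2(iJ/2)^{-3}<20/J^3 .
$$

Hence $J<3$. It follows that $|g_l(v_l)|\le6$, and so $|v_l|\ge12^{-1/3}>2/5$.

(2) Suppose $v_l=M=\max_j|v_j|>6$. The run containing $l$ ends at a sign change, say on the right, and at its last site $v\le3<M/2$. Let $j<n$ be the first positive index with $v_{l+j}<M/2$. Since $D_{l-1}\ge0$, (5) gives $-D_{l+i}\le16n/M^3$ for $0\le i<j$. Summing gives $M/2<16n^2/M^3$, so $M<3\sqrt n$.

(3) Put $\Delta=v-\tilde v$. Subtract the two copies of (5), multiply by $\operatorname{sgn}\Delta_l$, and sum over $I$. On the left, edges inside $I$ contribute nonnegative terms, and each of the two boundary edges contributes at least $-6$. On the right, $g_l$ is decreasing on each half-line. Therefore

$$\sum_{l\in I}|g_l(v_l)-g_l(\tilde v_l)|\le12.$$

The claim follows because $|w'|\le C|g_l'|$ for $|v|\ge2/5$.

(4) By (6) and part 1, $w_l\le30a|g_l(v_l)|$. On $Q$ the terms $g_l(v_l)$ have one sign, and their sum telescopes to at most $6$ in absolute value. For the second claim, (5) gives $2|v_l|\le|g_l(v_l)|\le2|v_l|^{-3}$. So $|v_l|\le1$ and $w_l\ge a$. ∎

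By part 2, the solution lies in the unmodified range $|x_l|\le x_*$ whenever

$$
n\le\theta_0\sqrt\varepsilon,\qquad\theta_0=x_*^2/(36\sqrt A).\tag{7}
$$

It is then a steady state of (1)–(2).

### 2.2 Linearization

Assume (7). We first consider perturbations that are equal within each level. Let $\lambda$ be the spectral parameter, with

$$\operatorname{Re}\lambda\ge-\gamma_0,\qquad \gamma_0=\tfrac14\min(a,c,1,\beta).$$

On our branch $-2\delta xy=a+p$. The $(x,y)$ block of the uncoupled Rössler Jacobian therefore has diagonal entries $a+p$ and $-p$, and its off-diagonal entries have product $-W$. Eliminating the $y$ and $z$ perturbations from the resolvent equation gives

$$
(Y+\varepsilon L)\xi=F.\tag{8}
$$

Here $\xi=(\xi_0,\dots,\xi_k)$ is the perturbation of $x$, $L$ is the graph Laplacian of the path $0,\dots,k$, and $Y$ is diagonal with

$$
\begin{aligned}
Y_l&=\lambda-a-p_l+\frac{\varepsilon w_l}{\lambda+p_l}+\frac{z_l}{\lambda+c-x_l}\qquad(l\ge1),\\
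Y_0&=\lambda+\sigma+O\big(1/(1+|\lambda|)\big).
\end{aligned}\tag{9}
$$

The elimination is legitimate because $\operatorname{Re}(\lambda+p_l)\ge a/4$ and $\operatorname{Re}(\lambda+c-x_l)\ge c/4$, and because the Lorenz $(y,z)$ block has symmetric part $\operatorname{diag}(-1,-\beta)$.

Put $\tau=\lambda+a$ and $w_0=0$. By (4) and Lemma 1, $\varepsilon w_l(a-p_l)=O(x_l^{-2})=O(\sqrt\varepsilon)$. So (9) gives, for all $0\le l\le k$,

$$
\operatorname{Re}Y_l\ge\operatorname{Re}\lambda-C\ge-C_0,\qquad
\tau Y_l=\tau^2+\varepsilon w_l+O(|\tau|+\sqrt\varepsilon),\tag{10}
$$

where we take $C_0\ge1$.

Write $\|\cdot\|$ for the Euclidean norm and $(\nabla\xi)_l=\xi_{l+1}-\xi_l$. Pairing (8) with $\xi$ and taking real parts gives

$$
\varepsilon\|\nabla\xi\|^2\le C_0\|\xi\|^2+\|F\|\,\|\xi\|.\tag{11}
$$

Consequently $\|\xi\|\le C\|F\|$ follows whenever we can prove the opposing estimate

$$
\|\xi\|^2\le\frac{\varepsilon}{2C_0}\|\nabla\xi\|^2+C\|F\|^2.\tag{12}
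$$

At high frequencies this is immediate. By (10), we can fix a constant $K\ge64C_0$ so that $|\tau|^2\ge K\varepsilon$ implies $|Y_l|\ge\frac12\sqrt{K\varepsilon}$ for all $l$. Then (8) gives

$$\tfrac12\sqrt{K\varepsilon}\,\|\xi\|\le2\varepsilon\|\nabla\xi\|+\|F\|,$$

which implies (12). It remains to study $|\tau|^2\le K\varepsilon$.

### 2.3 Networks of fixed depth

Fix a non-constant word, and let $v^*$ be the solution of (5) with $g_l(v)=v^{-3}$ and the prescribed signs. Define

$$
u_0=0,\qquad u_l=(v_l^*)^{-4},\qquad \bar u=\frac1{k+1}\sum_{l=0}^ku_l,\qquad S_l=\sum_{i=0}^l(u_i-\bar u),
$$

and

$$
\alpha=\frac1{2(k+1)}\Big[(k-1)a-\sigma-\frac{3a}{\bar u}\sum_{l=0}^{k-1}S_l^2\Big].\tag{13}
$$

The three terms in the bracket represent the intrinsic instability of the oscillators, the damping by the external system, and the damping by frequency mismatch.

**Proposition 2.** *Suppose $0<\gamma_1\le\gamma_0$ and $\alpha<-\gamma_1$. For this word and all sufficiently large $\varepsilon$, the matrix $Y+\varepsilon L$ is invertible on $\operatorname{Re}\lambda\ge-\gamma_1$, with inverse bounded in $\lambda$.*

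*Proof.* Condition (7) holds for large $\varepsilon$. By Lemma 1, $v$ stays in a compact subset of its orthant. By uniqueness, $v\to v^*$ as $\varepsilon\to\infty$. Hence $w_l\to3au_l$ and $p_l\to a$.

Suppose invertibility fails along a sequence $\varepsilon\to\infty$, and take null vectors with $\|\xi\|^2=k+1$. By (11), after multiplying by phases, $\xi\to(1,\dots,1)$. By Section 2.2, $|\tau|^2\le K\varepsilon$. We also have the identity

$$
\varepsilon\|\nabla\xi\|^2+\sum_l\operatorname{Re}Y_l\,|\xi_l|^2=0.\tag{14}
$$

Together with (10), it bounds $\operatorname{Re}\lambda$ from above. So we may assume $\operatorname{Re}\lambda\to\alpha'\ge-\gamma_1$.

Summing all rows of (8) and using (10) gives $\tau^2/\varepsilon\to-3a\bar u$. Summing rows $0,\dots,l$ gives $\varepsilon(\nabla\xi)_l=\sum_{i\le l}Y_i\xi_i$, and so $\tau(\nabla\xi)_l\to3aS_l$. Therefore

$$\varepsilon\|\nabla\xi\|^2\to\frac{3a}{\bar u}\sum_l S_l^2.$$

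By (9),

$$
\operatorname{Re}Y_0\to\alpha'+\sigma,\qquad
\operatorname{Re}Y_l\to\alpha'-2a+\frac{u_l}{\bar u}(\alpha'+a)\quad(l\ge1).
$$

Substituting these limits in (14) yields $\alpha'=\alpha$, a contradiction. The inverse is bounded on the compact region $|\tau|^2\le K\varepsilon$ by continuity, and outside it by Section 2.2. ∎

Since $S_0=-\bar u\neq0$, every non-constant word has $\alpha<0$ when $k\le1+\sigma/a$. At any depth, we have the following example.

**Lemma 3.** *For every $k\ge2$, the word $(+,\dots,+,-)$ has $\alpha<0$.*

*Proof.* We drop the stars. From $D_l=-\sum_{i\le l}v_i^{-3}$ we get $v_1>\dots>v_{k-1}>0$. Thus $u_0\le\dots\le u_{k-1}$.

Summing all the equations gives $|v_k|^{-3}=\sum_{l<k}v_l^{-3}$. Hence $u_k\ge\sum_{l<k}u_l$ and $|v_k|\le v_{k-1}$. The last equation gives $u_k=1+v_{k-1}/|v_k|\ge2$. So the total $E=\sum u_l$ satisfies $E\ge2$, and $E=4$ when $k=2$.

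For $l<k$, monotonicity gives $\sum_{i\le l}u_i\le(l+1)E/(2k)$. Therefore

$$
-S_l\ge\frac{(l+1)(k-1)E}{2k(k+1)},\qquad
\frac3{\bar u}\sum_{l<k}S_l^2\ge\frac{E(k-1)^2(2k+1)}{8k}\ge k-1 .
$$

The last step uses $E=4$ for $k=2$ and $E\ge2$ for $k\ge3$. Hence $\alpha\le-\sigma/(2k+2)$. ∎

### 2.4 Deep networks

The threshold in Proposition 2 depends on $k$. To remove this dependence, we show that damping is generated locally throughout the hierarchy.

A *block* is an interval $I$ of $m\ge16$ consecutive Rössler levels. Number its sites $j=0,\dots,m-1$ and put $\varphi_j=\sin(2\pi j/(m-1))$. This function vanishes at both ends, sums to zero, and satisfies $\|\nabla\varphi\|^2\le C/m$. We measure the frequency mismatch on $I$ by

$$
T_I=\sum_{l\in I}\varphi_lw_l .
$$

Let $\xi_I$ be the value of $\xi$ at the first site of $I$. A subscript on a norm restricts it to the sites or edges inside that interval.

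Assume $|\tau|^2\le K\varepsilon$ and $\varepsilon\ge m^4$. Multiply (8) by $\tau\varphi_l/\varepsilon$ and sum over $I$. By (10),

$$
\sum_{l\in I}\varphi_l\Big(\frac{\tau^2}\varepsilon+w_l+O(\varepsilon^{-1/2})\Big)\xi_l
=-\tau\sum\nabla\varphi\,\nabla\xi+\frac\tau\varepsilon\sum_{l\in I}\varphi_lF_l .
$$

The bracket is bounded. Replacing $\xi_l$ by $\xi_I$ on the left therefore costs at most $Cm^{3/2}\|\nabla\xi\|_I$. After the replacement, the term $\tau^2/\varepsilon$ drops out because $\sum\varphi_l=0$. Since $m^{3/2}\le\sqrt{\varepsilon/m}$ and $m\le\sqrt\varepsilon$, we obtain

$$
|T_I|\,|\xi_I|\le C_1\Big(|\xi_I|+\sqrt{\varepsilon/m}\,\|\nabla\xi\|_I+\|F\|_I\Big),
$$

with $C_1$ *independent of $m$*.

Set $T_0=16C_1\sqrt{C_0}$, which is at least $2C_1$. If $|T_I|\ge T_0$, then

$$
m|\xi_I|^2\le\frac1{32C_0}\Big(\varepsilon\|\nabla\xi\|_I^2+m\|F\|_I^2\Big).\tag{15}
$$

Call a filling of $I$ by signs *good* if it is non-constant and every word with this filling has $|T_I|\ge T_0$. For given $k$, $\varepsilon$ and $I$, this property depends only on the letters in $I$.

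**Lemma 4.** *There is an $m$, depending only on the node parameters, such that for $k\ge2m$ at least $15/16$ of the fillings of each block are good.*

*Proof.* Fix the letters outside $I$ so that both signs occur there, and fill $I$ uniformly at random. By Lemma 1(3), changing the outside letters changes $T_I$ by at most $C_2$. A constant filling has probability $2^{1-m}<1/32$. It therefore suffices to show

$$
\Pr\big(|T_I|<T_0+C_2\big)\le1/32 .
$$

We adapt Erdős's antichain argument for the Littlewood–Offord problem [10]. Choose an integer $q$ with

$$a(q-2)/2-180a-2C_2\ge1.$$

At least $m/4$ consecutive sites of $I$ have $\varphi\ge1/2$. Among them choose $\lfloor m/(4q)\rfloor$ disjoint intervals of length $q$. Call such an interval *active* if it reads $+++\cdots$ or $+-+\cdots$.

Switch one active interval $Q$ from the constant form to the alternating form. By Lemma 1(4), the contribution of $Q$ to $T_I$ increases by at least $a(q-2)/2-180a$. By Lemma 1(3), the two remaining parts of $I$ change by at most $2C_2$ in total. So $T_I$ increases by at least $1$, whatever the other letters are.

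Now condition on the set of active intervals and on all letters outside them. If there are $N$ active intervals, their forms are $N$ independent fair choices. The choices for which $T_I$ lies in a given interval $[t,t+1)$ form an antichain in $\{0,1\}^N$. By Sperner's theorem [11], an antichain has at most $\binom N{\lfloor N/2\rfloor}\le2^N/\sqrt{N+1}$ elements. Hence

$$
\Pr\big(|T_I|<T_0+C_2\big)\le(2T_0+2C_2+1)\;\mathbb E\,(N+1)^{-1/2}.
$$

The variable $N$ is binomial with $\lfloor m/(4q)\rfloor$ trials and success probability $2^{1-q}$. So the right side tends to zero as $m\to\infty$, uniformly in $k$, $\varepsilon$ and $I$. ∎

Fix this $m$, and set

$$k_0=2m,\qquad \theta=\min\big(\theta_0/2,\,(8C_0)^{-1/2}\big).$$

For $k\ge k_0$ and large $\varepsilon$,

$$
B_0=\min\big(\lfloor k/m\rfloor,\ \lfloor\theta\sqrt\varepsilon/(4m)\rfloor\big)\ge2 .
$$

Divide the first $m\lfloor k/m\rfloor$ Rössler levels into blocks. Group the blocks into consecutive *windows*, each containing between $B_0$ and $2B_0-1$ blocks. Attach level $0$ to the first window and any leftover levels to the last. A window with $B$ blocks then has at most $2Bm\le\theta\sqrt\varepsilon$ sites.

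Call a word *admissible* if at least half the blocks of every window are good.

**Proposition 5.** *Let $k\ge k_0$, and let $\varepsilon$ exceed a constant independent of $k$. Every admissible word satisfies (7), and*

$$\|(Y+\varepsilon L)^{-1}\|\le C\qquad\text{for }\operatorname{Re}\lambda\ge-\gamma_0.$$

*The fraction of words that are admissible is at least $\exp(-k2^{-B_0})$.*

*Proof.* Every window contains a sign change, so a run meets at most two windows. Its length is at most $2\theta\sqrt\varepsilon$, which proves (7).

For the inverse, it suffices to prove (12) when $|\tau|^2\le K\varepsilon$. Let $\mathcal W$ be a window with $B$ blocks. For a site $l$ and a good block $I$ in $\mathcal W$,

$$
|\xi_l|^2\le2|\xi_I|^2+2|\mathcal W|\,\|\nabla\xi\|_{\mathcal W}^2 .
$$

Average over the good blocks, of which there are at least $B/2$, and sum over $l\in\mathcal W$. This gives

$$
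\|\xi\|_{\mathcal W}^2\le8\sum_{I\subset\mathcal W\text{ good}}m|\xi_I|^2+2\theta^2\varepsilon\|\nabla\xi\|_{\mathcal W}^2 .
$$

Insert (15) and sum over the windows. The coefficient of $\varepsilon\|\nabla\xi\|^2$ is at most $1/(4C_0)+2\theta^2\le1/(2C_0)$. This proves (12).

For a uniformly random word, the blocks are independently good. A window with $B$ blocks fails with probability at most $2^B16^{-B/2}\le2^{-B_0}$. The windows are independent, and there are at most $k/2$ of them. So the admissible fraction is at least

$$(1-2^{-B_0})^{k/2}\ge\exp(-k2^{-B_0}).\qquad∎$$

## 3. Synchronization

We now allow perturbations that differ within a level. Separating these from synchronous perturbations is standard in cluster synchronization [12]. Here we need estimates in the maximum norm that are uniform in the network. Let $\mathcal J$ be the Jacobian of the full network at one of the steady states constructed above.

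**Proposition 6.** *Let $0<\gamma_1\le\gamma_0$ and $\varepsilon\ge2C_0$. Suppose $\|(Y+\varepsilon L)^{-1}\|\le C_\varepsilon$ on $\operatorname{Re}\lambda\ge-\gamma_1$. Then, on the same half-plane,*

$$\|(\lambda-\mathcal J)^{-1}\|_\infty\le C'_\varepsilon,$$

*independently of the depth, the level sizes and the assignment of parents.*

*Proof.* We first pass to the maximum norm on the path, using the exponential weights of Combes and Thomas [13]. Conjugating $Y+\varepsilon L$ by $\operatorname{diag}(e^{\mu|l-j|})$ changes it by a matrix of norm at most $2\varepsilon(e^\mu-1)$. Choose $\mu>0$ so that this is at most $1/(2C_\varepsilon)$. A Neumann series then gives

$$
|(Y+\varepsilon L)^{-1}_{lj}|\le2C_\varepsilon e^{-\mu|l-j|}.
$$

So the maximum norm of the inverse is bounded independently of $k$.

In the full resolvent equation, eliminate the $y$ and $z$ perturbations as before. The resulting forcing $F$, and the eliminated variables, involve only single-node factors bounded in terms of $\varepsilon$. A node $i$ at level $1\le l<k$ satisfies

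$$
(Y_l+2\varepsilon)\xi_i=\varepsilon\xi_{\pi(i)}+\varepsilon\langle\xi\rangle_{l+1}+F_i .
$$

At level $k$, the mean field is absent and $2\varepsilon$ is replaced by $\varepsilon$.

Let $d_l$ be the maximum of $|\xi_i-\xi_j|$ over pairs in level $l$, so that $d_0=0$. Subtracting the equations of two such nodes cancels the mean field. By (10), $|Y_l+2\varepsilon|\ge3\varepsilon/2$ and $|Y_k+\varepsilon|\ge\varepsilon/2$. Hence

$$
d_l\le\tfrac23d_{l-1}+\frac{4\|F\|_\infty}{3\varepsilon}\quad(l<k),\qquad
d_k\le2d_{k-1}+\frac{4\|F\|_\infty}\varepsilon .
$$

Thus $d_l\le4\|F\|_\infty/\varepsilon$ for $l<k$, and $d_k\le12\|F\|_\infty/\varepsilon$.

Finally, average the equations over each level. The average of $\xi_{\pi(i)}$ over level $l$ differs from $\langle\xi\rangle_{l-1}$ by at most $d_{l-1}$. So the level means satisfy (8) with forcing at most $5\|F\|_\infty$. The first paragraph bounds these means, and the bounds on $d_l$ then control every $\xi_i$. This a priori estimate also shows that $\lambda-\mathcal J$ is injective, and hence invertible. ∎

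The amplitude dependence of the frequency is essential. Suppose $\delta=0$, and suppose some level contains at least two oscillators. Modulo synchronous perturbations, $\mathcal J$ is block triangular. That level contributes a block with characteristic polynomial

$$
\big[(\lambda+\nu\varepsilon)(\lambda-a)+\omega^2\big](\lambda+c-x)+z(\lambda-a),\qquad\nu\in\{1,2\}.
$$

If $z>0$, then $c-x=b/z>0$. For $\varepsilon>\omega^2/a$ the polynomial is negative at $\lambda=0$, so it has a positive root. Thus, for $\delta=0$, strong coupling makes every level-synchronous steady state with positive $z$ unstable.

## 4. Basin Stability of the Spatiotemporal Fixed Points

Basin stability is the fraction of initial states in a chosen region that approach an attractor [14]. We now show that it equals one on a cube around each of our stable states. The side of this cube does not depend on the network, so all oscillators may be perturbed at once.

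*Proof of (a) and (b).* Consider the following finite collection of words:

- $(+,\dots,+,-)$ for each $2\le k<k_0$;
- all non-constant words with $2\le k\le1+\sigma/a$.

By Section 2.3, each has $\alpha<0$. Choose $\gamma_1\in(0,\gamma_0]$ smaller than all the corresponding values of $|\alpha|$. Then choose $\varepsilon_0$ so large that Proposition 2 applies to this finite collection, and Propositions 5 and 6 apply as well.

For $\varepsilon\ge\varepsilon_0$, the words in the collection and all admissible words therefore satisfy

$$\|(\lambda-\mathcal J)^{-1}\|_\infty\le C_\varepsilon\qquad\text{on }\operatorname{Re}\lambda\ge-\gamma_1.$$

By Lemma 1, all coordinates of these steady states are bounded in terms of $\varepsilon$. The coupling terms are averages, so $\|\mathcal J\|_\infty\le R_\varepsilon$ with $R_\varepsilon$ independent of the network. Integrate $e^{\lambda t}(\lambda-\mathcal J)^{-1}$ around the boundary of

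$$\{|\lambda|\le R_\varepsilon+1,\ \operatorname{Re}\lambda\le-\gamma_1\}.$$

The resolvent has norm at most $1$ on the circular arc and at most $C_\varepsilon$ on the vertical segment. This gives $\|e^{t\mathcal J}\|_\infty\le M_\varepsilon e^{-\gamma_1t}$, where we take $M_\varepsilon\ge1$.

The nonlinear terms are polynomial and act within single nodes. With $V=U-U^*$, the nonlinear remainder is therefore at most $C_\varepsilon\|V\|_\infty^2$ for $\|V\|_\infty\le1$. Put

$$\eta=\min\big(1,\ \gamma_1/(2M_\varepsilon C_\varepsilon)\big).$$

As long as $\|V\|_\infty\le\eta$, variation of constants and Grönwall's inequality give

$$
\|V(t)\|_\infty\le M_\varepsilon e^{-\gamma_1t/2}\|V(0)\|_\infty .
$$

If $\|V(0)\|_\infty\le\rho_\varepsilon=\eta/(2M_\varepsilon)$, this bound persists for all time. So (3) holds with $\gamma=\gamma_1/2$, and all these words are realized.

For $k\ge k_0$, Proposition 5 now gives $P\ge\exp(-k2^{-B_0})$. Since $B_0\ge2$, at least $(2e^{-1/4})^k\ge(3/2)^k$ words are realized. Also, $B_0$ is at least a positive constant times $\min(k,\sqrt\varepsilon)$. This proves (b). Together with the finite collection, it proves (a). ∎

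*Proof of (c).* Consider any level-synchronous steady state, stable or not. Suppose $n\ge3$ consecutive Rössler levels have $x<0$, and write $X_j=-x>0$ for their values, $j=0,\dots,n-1$. At these levels $z>0$ and $\Omega\ge\omega$. Hence

$$
\varepsilon(2X_j-X_{j-1}-X_{j+1})=\frac{\Omega_j^2}aX_j+z_j>\frac{\omega^2}aX_j,\qquad1\le j\le n-2 .
$$

Multiply by $\sin(\pi j/(n-1))$ and sum by parts. The boundary terms on the left are negative, so

$$
\frac{\omega^2}a<\varepsilon\Big(2-2\cos\frac\pi{n-1}\Big)\le\frac{\varepsilon\pi^2}{(n-1)^2}.
$$

No steady state therefore has $n_*=\lfloor\pi\sqrt{a\varepsilon}/\omega\rfloor+2$ consecutive negative levels. For $k\ge n_*$, splitting the word into disjoint intervals of length $n_*$ gives

$$
P\le(1-2^{-n_*})^{\lfloor k/n_*\rfloor}\le\exp\Big(-\frac{k}{2n_*2^{n_*}}\Big).
$$

Since $n_*\le C\sqrt\varepsilon$, part (c) follows for a sufficiently large $\kappa_2$. ∎

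## 5. Conclusion

We have proved that hierarchical Rössler networks coupled to one Lorenz system have exponentially stable steady states at every depth $k\ge2$. One coupling threshold and one decay rate serve all such networks, and at each coupling so does one basin radius. Deep networks are highly multistable, and almost every sign pattern becomes a stable state at a coupling of order $(\ln k)^2$.

The proof also separates two sources of stability. At strong coupling, the damping supplied by the external system is enough on its own for depths up to $1+\sigma/a$. In deep networks, the damping comes from the frequency mismatch created by the pattern itself. It remains open whether arbitrarily deep networks have stable steady states at the moderate couplings of [4], and whether typical initial states reach the states constructed here.
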